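\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\text{\it vol}}

\begin{document}

\title[A converse to Solomon's theorem]
{A Converse to Solomon's Theorem for Modular Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

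\begin{abstract}
We determine all finite linear groups, in any characteristic other than two,
whose invariant differential forms are a free exterior algebra over the ring of
invariants. They are the groups without transvections in which every pointwise
stabilizer is generated by reflections, and we list them. A main ingredient is a
converse, valid for all finite linear groups, to Terao's theorem that reflection
arrangements are free. We also show that the invariant 1-forms of an absolutely
irreducible reflection group are free exactly when the group has polynomial
invariants or is symplectic.
\end{abstract}

\maketitle

\section{Introduction}

Four theorems govern the invariant theory of a complex reflection group. Its
invariants form a polynomial ring (Shephard, Todd and Chevalley), its invariant
forms are an exterior algebra (Solomon~\cite{solomon}), its pointwise stabilizers
are again reflection groups (Steinberg~\cite{steinberg}), and its reflection
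arrangement is free (Terao~\cite{terao}). Each of them can fail in positive
characteristic. This article works out how they are related there.

Let $V$ be a vector space of dimension $n$ over a field $\F$ of characteristic
$p\geq 0$, and let $G\leq\Gl(V)$ be finite. Put $S=\F[V]$ and
$$\Om^k=S\otimes\Lambda^k(V^*),\qquad \Om=\bigoplus_k\Om^k .$$
The group has {\bf polynomial invariants} if $S^G$ is a polynomial algebra. A
{\bf parabolic subgroup} is the pointwise stabilizer of a subspace of $V$. We say
that $G$ has the {\bf Steinberg property} if all its parabolic subgroups,
including $G$ itself, are generated by reflections.

By a theorem of Serre~\cite{serre}, groups with polynomial invariants have the
Steinberg property. The converse, a conjecture attributed to Kac, is false in
general (see~\cite{cw}). Positive results are known for Weyl groups and $p$-adic
reflection groups (see \cite{demazure}, \cite{torsion}, \cite{agmv}). Kemper and
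Malle~\cite{km} classified the irreducible groups with polynomial invariants, and
Chen~\cite{chen} recently gave a uniform proof of their stabilizer criterion.

Less is known about forms. Hartmann~\cite{hartmann} proved that a group with
polynomial invariants satisfies Solomon's theorem if and only if it contains no
transvections. Hartmann and Shepler~\cite{hs} dropped the assumption on $S^G$ and
asked:
\begin{itemize}
\item[(1)] For which groups is $(\Om^1)^G$ a free $S^G$-module?
\item[(2)] For which groups are there 1-forms with
$\Om^G=S^G\otimes\Lambda(\om_1,\ldots,\om_n)$?
\end{itemize}
They gave a test for given forms to be a basis, which Broer and Chuai~\cite{bc}
obtained for all modules of covariants. They also described $\Om^G$ by a twisted
wedge product for groups with maximal transvection root spaces, a class studied
further by Hanson and Shepler \cite{hanson1,hanson2}.

In Theorem~\ref{main}, we answer the second question for all finite groups,
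reducible or not: $\Om^G$ is a free exterior algebra if and only if $G$ has the
Steinberg property and contains no transvections. Such a group always has
polynomial invariants, so Kac's conjecture is true in the absence of
transvections. Theorem~\ref{structure} lists these groups. Only three families
are needed beyond the irreducible groups.

The step from forms back to polynomials is Theorem~\ref{criterion}, which allows
transvections and uses no classification. We attach to $G$ a module $\E(G)$ of
1-forms, defined by one condition along each reflecting hyperplane. A reflection
group has polynomial invariants if and only if $\E(G)$ is free and the stabilizers
of subspaces of codimension two have polynomial invariants. For a subgroup of an
orthogonal group, $\E(G)$ is the module of logarithmic derivations of the
reflection arrangement, so this is a converse to Terao's theorem.

Theorem~\ref{main} also answers the first question for all groups without
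transvections. In Theorem~\ref{irreducible}, we answer it for all irreducible
reflection groups: $(\Om^1)^G$ is free exactly for the groups with polynomial
invariants and for the symplectic groups. We do not settle the first question for
reducible groups that contain transvections.

\vspace{1ex}

{\bf Note:} Freeness, polynomiality and the set of parabolic subgroups are
unchanged by field extension, so we take $\F$ algebraically closed. As
in~\cite{hs}, we assume $p\neq 2$.

\section{Parabolic subgroups}\label{setup}

We write a reflection as $s(v)=v+l_s(v)\,r_s$ with $l_s\in V^*$ and
{\bf root} $r_s\in V$. It is a {\bf transvection} if $l_s(r_s)=0$. Let $\A$ be the
set of reflecting hyperplanes of $G$. For $H=\ker l_H$ in $\A$, let $G_H$ be its
pointwise stabilizer, let $e_H=|\det G_H|$, and let $b_H$ be the dimension of the
span of the roots of the transvections in $G_H$. If $b_H=0$, then $G_H$ is cyclic
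of order $e_H$, and its reflections share a root $r_H$.

Since $\F$ is infinite, the parabolic subgroups are the stabilizers $G_v$ of
points of $V$. The {\bf rank} of a parabolic subgroup $P$ is $\codim V^P$. A
parabolic subgroup of $P$ is parabolic in $G$. Let $\pi:V\to V/G$ be the quotient
map. The next lemma is standard (compare \cite{broer} and \cite{bc}).

\begin{lemma}\label{local}
Let $v\in V$, let $P=G_v$, and let $M$ be a finite-dimensional $\F G$-module. The
completion of $(S\otimes M)^G$ at $\pi(v)$ is $(\hat S_v\otimes M)^P$. Moreover:
\begin{enumerate}
\item $V/G$ is smooth at $\pi(v)$ if and only if $P$ has polynomial invariants.
\item If $(S\otimes M)^G$ is free over $S^G$, then $(S\otimes M)^P$ is free over
$S^P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The completion of $S$ at $\pi(v)$ is the product of the rings $\hat S_{v'}$ over
the orbit of $v$, and invariants commute with flat base change. This gives the
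first claim. Applied to $P$ in place of $G$, it shows that $(S\otimes M)^G$ and
$(S\otimes M)^P$ have the same completion at the images of $v$, and so do $S^G$
and $S^P$. Translation by $-v$ commutes with $P$ and moves $v$ to the origin.
Finally, a graded algebra is polynomial, and a graded module is free, exactly when
its completion at the origin is regular, respectively free.
\end{proof}

As $V/G$ is normal, it is smooth at the image of a general point of $H\in\A$. So
each $G_H$ has polynomial invariants, a fact due to Landweber and
Stong~\cite{ls}. Put
$$\Delta_G:=\prod_{H\in\A} l_H^{\,e_Hb_H+e_H-1},$$
let $\vol$ be a nonzero constant $n$-form, and write $\doteq$ for equality up to a
nonzero scalar.

\begin{lemma}[\cite{hs}, \cite{bc}]\label{saito}
A basis $\om_1,\ldots,\om_n$ of $(\Om^1)^G$ satisfies
$\om_1\wedge\cdots\wedge\om_n\doteq\Delta_G\,\vol$. If $G$ is a reflection group,
then conversely any invariant $1$-forms with this product are a basis.
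\end{lemma}
\begin{proof}
The second statement is the criterion of~\cite[Section~4]{hs}. It applies to
$G_H$ and, in suitable coordinates with $z_n=l_H$, to the forms
$$z_n^{e_H-1}(z_ndz_i-z_idz_n)\ \ (i\leq b_H),\qquad dz_i\ \ (b_H<i<n),\qquad
z_n^{e_H-1}dz_n .$$
By Lemma~\ref{local}, the product of a basis of $(\Om^1)^G$ therefore vanishes
along $H$ to the same order as $\Delta_G$. By the same lemma, it does not vanish
at points with trivial stabilizer.
\end{proof}

We will use the following known results.

\begin{prop}\label{known}\
\begin{enumerate}
\item {\rm(\cite{serre}, with Lemma~\ref{local})} A group with polynomial
invariants has the Steinberg property.
\item {\rm(\cite[Theorem~3.9.4]{dk})} Homogeneous invariants $f_1,\ldots,f_n$ whose
only common zero is the origin generate $S^G$ if and only if
$\prod\deg f_i=|G|$.
\item {\rm(\cite[Main Theorem]{km})} An irreducible reflection group has
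polynomial invariants if all its proper parabolic subgroups do.
\item {\rm(\cite{hartmann})} If $S^G=\F[f_1,\ldots,f_n]$ and $G$ has no
transvections, then $\Om^G=S^G\otimes\Lambda(df_1,\ldots,df_n)$.
\end{enumerate}
\end{prop}

\section{A Converse to Terao's Theorem}\label{terao}

For $H\in\A$, let $\E_H\subseteq\Om^1$ be the $S$-module generated by the forms
$df$ with $f\in S^{G_H}$. It is free, and it agrees with $\Om^1$ away from $H$.
Define
$$\E(G):=\bigcap_{H\in\A}\E_H\ \subseteq\ \Om^1 .$$
This is a reflexive graded $S$-module of rank $n$, and it is defined without
reference to $S^G$. If $b_H=0$, then
\begin{equation}\label{tame}
\E_H=\{\om\in\Om^1:\ l_H^{e_H-1}\text{ divides }\om(r_H)\}.
\end{equation}
For example, suppose $G$ preserves a nondegenerate symmetric bilinear form. Then
$b_H=0$ and $e_H=2$ for all $H$, and the form identifies $\E(G)$ with the module
of derivations $\theta$ such that $l_H$ divides $\theta(l_H)$ for all $H\in\A$. In
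this case $\E(G)$ is free exactly when $\A$ is a free arrangement.

\begin{lemma}\label{pullback}
Let $V^\circ\subseteq V$ be the preimage of the smooth locus of $V/G$. Over
$V^\circ$, the natural map $S\otimes_{S^G}\Om^1_{S^G/\F}\to\Om^1$ is an
isomorphism onto $\E(G)$.
\end{lemma}
\begin{proof}
The image lies in $\E(G)$ because $S^G\subseteq S^{G_H}$. Over $V^\circ$ the
source is locally free, so it suffices to check the claim at a general point of
each prime divisor. At a general point of $H\in\A$, the module $\E(G)$ agrees with
$\E_H$, and $V/G_H\to V/G$ is \'etale at its image by Lemma~\ref{local}. At a
general point of any other divisor, $\E(G)$ agrees with $\Om^1$ and $\pi$ is
\'etale.
\end{proof}

To recover invariants from a basis of $\E(G)$, we integrate the basis formally
along a three-dimensional subspace. The method is modelled on the proofs of
Horrocks' splitting criterion~\cite{horrocks} and of Grothendieck's Lefschetz
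theorems~\cite{sga2}, and on Hartshorne's study of formal functions along
subvarieties with ample normal bundle~\cite{hartshorne}.

\begin{thm}\label{criterion}
A finite group $G\leq\Gl(V)$ has polynomial invariants if and only if
\begin{itemize}
\item[(a)] $G$ is generated by reflections,
\item[(b)] every parabolic subgroup of rank two has polynomial invariants, and
\item[(c)] $\E(G)$ is a free $S$-module.
\end{itemize}
\end{thm}
\begin{proof}
The conditions are necessary by Proposition~\ref{known}(1), Lemma~\ref{local} and
Lemma~\ref{pullback}. Assume that they hold. If $n\leq2$, then $G$ is itself
parabolic of rank at most two and we are done, so let $n\geq3$. Write $R=S^G$. In
this proof we give constant 1-forms degree one. Let $\om_1,\ldots,\om_n$ be a
homogeneous basis of $\E(G)$; its degrees are positive.

By (b) and Lemma~\ref{local}, the complement of $V^\circ$ lies in finitely many
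subspaces of codimension at least three. Choose a subspace $\Pi\subseteq V$ of
dimension three which lies in no reflecting hyperplane and for which
$\Pi^\circ:=\Pi\setminus\{0\}$ lies in $V^\circ$. Put $T=\F[\Pi]$. Since
$\dim\Pi=3$,
\begin{equation}\label{vanishing}
H^0(\Pi^\circ,\mathcal O)=T,\qquad H^1(\Pi^\circ,\mathcal O)=0 .
\end{equation}
Let $I\subset T\otimes S$ be the ideal of the graph of the inclusion $\Pi\to V$.
It is generated by $n$ linear forms. Let $J=I\cap(T\otimes R)$ be the ideal of the
graph of $\Pi\to V/G$. We regard $T$-modules as sheaves on $\Pi$ and define graded
$T$-algebras
$$A_j:=H^0\bigl(\Pi^\circ,(T\otimes R)/J^j\bigr).$$

The image of $\Pi^\circ$ lies in the smooth locus of $V/G$. So over $\Pi^\circ$ we
have $J^j/J^{j+1}=\Sym^j(J/J^2)$, and Lemma~\ref{pullback} identifies
$J/J^2=T\otimes_R\Om^1_{R/\F}$ with the free module $F:=\bigoplus_iT\om_i$. By
\eqref{vanishing}, we obtain exact sequences
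$$0\longrightarrow\Sym^j_T F\longrightarrow A_{j+1}\longrightarrow A_j
\longrightarrow 0 .$$
The left term vanishes in degrees below $j$, so the system $(A_j)$ is eventually
constant in each degree. Let $A$ be its degreewise limit. The kernels of the maps
$A\to A_j$ form a filtration which is finite in each degree and has associated
graded algebra $\Sym_TF$. Hence $A=T[y_1,\ldots,y_n]$ is a polynomial algebra over
$T$, where $y_i$ is any homogeneous lift of $\om_i$.

We next embed $A$ in $T\otimes S$. The module $(T\otimes S)/I^j$ is free over
$T$, so it equals its module of sections over $\Pi^\circ$. Thus $R\subseteq S$
induces maps $A_j\to(T\otimes S)/I^j$. On the graded pieces of the filtrations
these are the symmetric powers of $F\to I/I^2=T\otimes V^*$. This last map is
injective, because $\Pi$ lies in no reflecting hyperplane. So all the maps are
injective. As $I^j$ vanishes in degrees below $j$, passing to the limit gives
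$$T\otimes R\ \subseteq\ A\ \subseteq\ T\otimes S .$$

Let $G$ act on $T\otimes S$ through the second factor. Take $f\in A$ and a
reflection $s\in G$. Choose $v\in\Pi^\circ$ on the hyperplane of $s$. Let
$\mathfrak m$ be the maximal ideal of the local ring of $\Pi\times V$ at $(v,v)$.
It contains $I$ and is stable under $s$. Near $v$, the image of $f$ in $A_j$ is
represented by an element $f_j$ of $T_v\otimes R$, where $T_v$ is the localization
at $v$. Then $f-f_j\in\mathfrak m^j$ and $sf_j=f_j$, so $sf-f\in\mathfrak m^j$.
This holds for every $j$, and hence $sf=f$. By (a), $A=T\otimes R$. Dividing by
the ideal generated by $\Pi^*$ shows that $R\cong\F[y_1,\ldots,y_n]$.
\end{proof}

\section{Groups without Transvections}\label{without}

The {\bf root space} of a reflection group is the span of its roots. We call
$G\leq\Gl(V)$ {\bf basic} if $V$ is the direct sum of a trivial module and a module
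of one of the following types. The last three occur only for $p>0$.
\begin{itemize}
\item[(I)] $G$ acts irreducibly and nontrivially, with polynomial invariants and
without transvections. These groups are listed in~\cite{km}.
\item[(II)] $G=\Sg_m$ with $p\mid m$ and $m\geq5$, acting on $\F^m$ or on the
hyperplane of vectors with coordinate sum zero.
\item[(III)] $G=\Gamma\rtimes\{\pm1\}$, where $V_0=\F$, $B(x,y)=xy$, and
$\Gamma\subset V_0$ is any nonzero finite additive subgroup.
\item[(IV)] $G=\Gamma\rtimes\Or(\Gamma,B)$, where $V_0=\F^2$, $\Gamma=\F_q^2$, and
$B$ is an anisotropic symmetric bilinear form over $\F_q$.
\end{itemize}
In types (III) and (IV) the module is $\F\oplus V_0\oplus\F$. The second factor of
$G$ acts on $V_0$, and $b\in\Gamma$ acts by
\begin{equation}\label{eichler}
(z,x,w)\ \mapsto\ \bigl(z,\ x+zb,\ w+B(b,x)+\tfrac12B(b,b)\,z\bigr).
\end{equation}

\begin{lemma}\label{basic}
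A basic group has polynomial invariants and no transvections. Let $Q$ be its root
space. In type {\rm(I)}, $Q^G=0$. In the other types, $Q^G$ is a line, and each of
its vectors has the form $gv-v$ with $g\in G$ and $v\in Q$.
\end{lemma}
\begin{proof}
Type (I) is clear. In type (II), the elementary symmetric functions give
polynomial invariants by Proposition~\ref{known}(2), and $g-1$ has rank at least
two for every $g$ of order $p$. Here $Q$ is the sum-zero hyperplane, $Q^G$ is
spanned by $(1,\ldots,1)$, and an $m$-cycle moves $(1,2,\ldots,m)\in Q$ by this
vector.

In types (III) and (IV), the elements of order $p$ are given by \eqref{eichler}
and are not transvections. The root space is $z=0$, and $Q^G$ is the $w$-axis,
so the last claim follows from \eqref{eichler}. The polynomials
$$z,\qquad B(x,x)-2zw,\qquad
\prod_{b\in\Gamma}\bigl(w+B(b,x)+\tfrac12B(b,b)\,z\bigr)$$
are invariant. In type (IV) so is $B(x,x^{(q)})-zw^q-z^qw$, where $x^{(q)}$ has the
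$q$-th powers of the coordinates of $x$ as its coordinates. Their only common zero
is the origin, because in type (IV) the map $x\mapsto x^{(q)}$ exchanges the two
isotropic lines of $V_0$. The product of their degrees is $2|\Gamma|$,
respectively $2(q+1)q^2$, and this is $|G|$.
\end{proof}

In the next three lemmas, $G$ has the Steinberg property and no transvections.
Call two reflections $s,t\in G$ {\bf adjacent} if $l_s(r_t)\neq0$.

\begin{lemma}\label{components}
Adjacency is symmetric. Let $G_1,\ldots,G_r$ be the groups generated by its
connected classes, and let $Q_j$ be their root spaces. Then
$G=G_1\times\cdots\times G_r$. Each $G_j$ is parabolic, acts faithfully on $Q_j$,
and fixes $Q_i$ pointwise for $i\neq j$. The module $Q_j/Q_j^{G_j}$ is
irreducible.
\end{lemma}
\begin{proof}
Suppose $l_s(r_t)=0$. Then $V$ is the direct sum of the plane
$\langle r_s,r_t\rangle$ and the common fixed space of $s$ and $t$. Both
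reflections preserve $\F r_t$, so their commutator is trivial or a transvection.
Thus they commute, $t$ preserves $\F r_s$, and $l_t(r_s)=0$.

No reflection fixes $\sum_iQ_i$ pointwise, so $G$ acts faithfully on this space.
The reflections that fix $\sum_{i\neq j}Q_i$ pointwise are those of the $j$-th
class, so its pointwise stabilizer is $G_j$. This gives all the claims but the
last. A submodule of $Q_j$ that is not fixed by a reflection $s$ contains $r_s$.
It then contains the roots of all reflections adjacent to $s$, and so it equals
$Q_j$.
\end{proof}

We call the $G_j$ the {\bf components} of $G$. Suppose now that there is just one.
Let $Q$ be its root space, $U=Q^G$, and $V_0=Q/U$. Since $G$ acts trivially on
$V/Q$, the module $V_0$ is the only nontrivial composition factor of $V$. Let $N$
be the kernel of the action on $V_0$.

\begin{lemma}\label{affine}
If $N\neq1$, then $G$ is basic of type {\rm(III)} or {\rm(IV)}.
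\end{lemma}
\begin{proof}
For $g\in N$, the map $g-1$ induces $\alpha_g\in\Hom(V_0,U)$ and
$\beta_g\in\Hom(V/Q,V_0)$. Both $\alpha$ and $\beta$ are equivariant
homomorphisms, and $\alpha$ is injective by Lemma~\ref{components}. So $p>0$ and
$N$ is abelian. As $(g-1)(h-1)=\alpha_g\beta_h$, we get
\begin{equation}\label{commute}
\alpha_g\beta_h=\alpha_h\beta_g\qquad(g,h\in N).
\end{equation}
By the theorems of Burnside and Wedderburn, the image of $\F_pG$ in
$\operatorname{End}(V_0)$ is $\operatorname{End}_{\F_q}(E)$, for a finite subfield
$\F_q\subset\F$ and an $\F_q$-form $E$ of $V_0$. The augmentation ideal maps onto
this simple ring. Hence $N=[G,N]$, and $N$ is generated by the commutators
$g=hsh^{-1}s^{-1}$ with $h\in N$ and $s$ a reflection.

For such a commutator we have
$$\alpha_g=\alpha_h(1-s^{-1})=l_s\otimes u_g,\qquad
\beta_g=(1-s)\beta_h=z_g\otimes r_s,$$
where $u_g\doteq\alpha_h(r_s)$ and $z_g=-l_s\beta_h$. The maps $\alpha_h$ have no
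common kernel in the irreducible module $V_0$, so each $s$ gives some $g\neq1$. If
$z_g=0$, then $hsh^{-1}$ and $s$ have the same hyperplane, and $g=1$ as it is not
a transvection. So $u_g$ and $z_g$ are nonzero whenever $g\neq1$. If nontrivial
commutators $g$ and $g'$ come from adjacent (possibly equal) reflections $s$ and
$t$, then \eqref{commute} reads
$$l_s(r_t)\,z_{g'}\otimes u_g=l_t(r_s)\,z_g\otimes u_{g'} .$$
Thus all the $u_g$ are multiples of one vector $u$, and all the $z_g$ are
multiples of one linear form $z$.

For every $g\in N$ we can now write $\alpha_g=a_g\otimes u$ and
$\beta_g=z\otimes b_g$, with $a_g(b_h)=a_h(b_g)$. The $a_g$ span $V_0^*$ and the
$b_g$ span $V_0$. Hence there is a unique bilinear form $B$ on $V_0$ with
$a_g=B(b_g,\cdot)$, and it is symmetric, nondegenerate and $G$-invariant. The map
$g\mapsto b_g$ identifies $N$ with a $G$-stable subgroup $\Gamma\subset V_0$. It
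has the form $E\otimes_{\F_q}\Gamma_0$ for an $\F_q$-subspace $\Gamma_0$ of $\F$.
After rescaling $E$ and $u$, we may assume that $1\in\Gamma_0$ and that $B$ takes
values in $\F_q$ on $E$.

Let $1\neq g\in N$. The hyperplane $Q^g$ of $Q$ is fixed by $g$, so by the
Steinberg property it is fixed by a reflection $s$. Since $s$ preserves $B$, the
vector $b_g$ is a root of $s$ on $V_0$. In particular it is anisotropic and
proportional to a vector of $E$. An anisotropic form over a finite field has
dimension at most two. If $\dim V_0=1$, then $G/N=\{\pm1\}$. If $\dim V_0=2$, then
the proportionality forces $\Gamma=E$. Every line of $E$ is then spanned by a root,
so $G/N=\Or(\Gamma,B)$.

In both cases $G/N$ has order prime to $p$, so $N$ has a complement $K$. Write
$V=V_0\oplus V^K$ as a $K$-module, and let $\iota\in K$ act on $V_0$ by $-1$. Take
$g\in N$ and put $b=b_g$. For $x\in V_0$ and $y\in V^K$ we have
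$$gx=x+B(b,x)\,u,\qquad gy=y+z(y)\,b+\gamma(y),$$
with $\gamma(y)\in U$. The relation $\iota g\iota=g^{-1}$ gives
$2\gamma(y)=B(b,b)z(y)\,u$. Choose $y_0\in V^K$ with $z(y_0)=1$. Then $G$ acts on
$\F y_0\oplus V_0\oplus\F u$ as in \eqref{eichler}, and it acts trivially on a
complement to $\F u$ in $V^K\cap\ker z$.
\end{proof}

For the case $N=1$ we need the classification of irreducible reflection groups,
due to Kantor, Wagner, Zalesski\u{\i} and Sere\v{z}kin and summarized
in~\cite[Section~1]{km}. Part (2) below is read off from it: the monomial groups
have a nontrivial normal diagonal subgroup, and the remaining groups not named
contain a nontrivial scalar. Part (3) is due to Jones and Parshall~\cite{jp}; see
also~\cite[Section~6]{ms}. A prime denotes the commutator subgroup.

\begin{prop}\label{list}
Let $p$ be odd, and let $G\leq\Gl_d(\F)$ be a nontrivial irreducible reflection
group. Up to conjugacy, the following hold.
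\begin{enumerate}
\item If $d\geq3$ and $G$ contains a transvection, then
$\Sl_d(q)\leq G\leq\Gl_d(q)$, or $\SU_d(q)\leq G\leq\GU_d(q)$, or $G=\Sp_d(q)$.
\item If $G$ has no nontrivial normal subgroup of order prime to $p$, then
$d\geq3$ and one of the following holds: $G$ is linear or unitary as in {\rm(1)};
$\Or_d^{(\pm)}(q)'<G\leq\Or_d^{(\pm)}(q)$; or $G$ is a Weyl group of type $A$ or
$E_6$, acting on the nontrivial composition factor of its root lattice modulo $p$.
\item For $d\geq3$, the natural modules of $\Sl_d(q)$, $\SU_d(q)$ and
$\Or_d^{(\pm)}(q)'$, and their duals, have vanishing first cohomology, except for
$\Or_3(5)'$, $\Or_4^-(3)'$ and $\Or_5(3)'$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{faithful}
If $N=1$, then either $V\cong V_0\oplus V^G$ or $G$ is basic of type {\rm(II)}.
\end{lemma}
\begin{proof}
Suppose $H^1(G,V_0^*)=H^1(G,V_0)=0$. Then $U$ is a direct summand of $Q$. It is
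zero, since $Q$ is spanned by roots. Then $Q$ is a direct summand of $V$, and
$V\cong V_0\oplus V^G$. By the inflation-restriction sequence, this applies when
$p=0$, when $G$ has a nontrivial normal subgroup of order prime to $p$, and to the
classical groups in Proposition~\ref{list}(2) outside the three exceptions.

In each exception there is, up to conjugacy, one reflection group
without nontrivial scalars. These are $\Sg_5$, $\Sg_6$ and $W(E_6)$, respectively.
So we may assume that $G$ is a Weyl group of type $A_{m-1}$ or $E_6$, with root
lattice $L$, and that $V_0$ is the nontrivial composition factor of $L\otimes\F$.

The reflections of the Weyl group have order two, so they are also reflections on
$V$. Choose roots in $Q$ for the simple reflections which lift the images of the
simple roots in $V_0$. The numbers $l_s(r_t)$ can be computed in $V_0$, so this
defines an equivariant surjection $\phi:L\otimes\F\to Q$. The reflection in a root
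$\rho$ fixes $\phi(x)$ if and only if $(x,\rho)=0$ in $\F$. If $L\otimes\F$ is
irreducible, then $Q\cong V_0$, and $V^G$ is a complement, being an intersection
of $\dim Q$ hyperplanes. Two cases remain.

Suppose the type is $E_6$ and $p=3$. The root system contains $A_2\times A_2\times
A_2$, and each remaining root is a sum of three weights of norm $2/3$, one from
each factor. Fix such a root $\mu_1+\mu_2+\mu_3$. In the $i$-th factor choose a
root $\rho_i$ and a rotation $g_i$ of order three with $g_i\rho_i-\rho_i=3\mu_i$.
Then $g_1g_2g_3$ fixes $x=\rho_1+\rho_2+\rho_3$ and $y=3\mu_1$ modulo $3L$. A root
in one of the three factors has inner product $\pm1$ or $\pm2$ with $x$. Any other
root has inner product $\pm1$ or $\pm2$ with $y$. So no reflection fixes both
$\phi(x)$ and $\phi(y)$, contrary to the Steinberg property.

Suppose the type is $A_{m-1}$ and $p\mid m$. Then $m\geq5$, and $\ker\phi$ is zero
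or spanned by $(1,\ldots,1)$. Let $x=(1,2,\ldots,m)$. Every reflection fixing
$\phi(x)$ fixes $x$, and so the whole stabilizer of $\phi(x)$ does. An $m$-cycle
moves $x$ by $(1,\ldots,1)$, so $\phi$ is injective. The linear forms of the simple
reflections define a map $l:V\to\F^{m-1}$ with kernel $V^G$, and $l(Q)$ is a
hyperplane. If $l(V)=l(Q)$, then $V=Q+V^G$. Otherwise choose $e\in V$ on which $l$
has the value that the corresponding map on $\F^m$ has on $(1,0,\ldots,0)$. Then
$Q\oplus\F e\cong\F^m$ and $V=Q+\F e+V^G$. In both cases $G$ has type~(II).
\end{proof}

\begin{thm}\label{structure}
For a finite group $G\leq\Gl(V)$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has polynomial invariants and no transvections.
\item[(b)] $G$ has the Steinberg property and no transvections.
\item[(c)] $G=G_1\times\cdots\times G_r$ for basic groups $G_j$ whose root spaces
$Q_j$ are linearly independent, and $G_i$ fixes $Q_j$ pointwise for $i\neq j$.
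\end{itemize}
When they hold, the $G_j$ may be taken to be the components of $G$.
\end{thm}
\begin{proof}
By Proposition~\ref{known}(1), (a) implies (b).

Assume (c). Put $Q=\bigoplus_j Q_j$ and $V_j=V/\sum_{i\neq j}Q_i$. Then $G$ acts on
$V_j$ through $G_j$. Any subspace containing $Q_j$ is $G_j$-stable, so as a
$G_j$-module $V$ is the sum of $V_j$ and a trivial module. By Lemma~\ref{basic},
$G_j$ acts on $V_j$ with polynomial invariants and without transvections. A
transvection in $G$ would thus act trivially on every $V_j$, so there is none.
Take a basis of $(V/Q)^*$, and complete it to basic invariants of $G_j$ on $V_j$ by
$\dim Q_j$ further polynomials. Doing this for all $j$ gives $n$ invariants of
$G$. Their only common zero is the origin, and the product of their degrees is
$\prod_j|G_j|=|G|$. So (a) holds.

We prove that (b) implies (c) by induction on $|G|$. By Lemma~\ref{components},
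each component $G_j$ satisfies (b). Its proper parabolic subgroups have polynomial
invariants by induction. So $G_j$ is basic, by Lemma~\ref{affine},
Lemma~\ref{faithful} and Proposition~\ref{known}(3).

Suppose $\sum_jx_j=0$ with $x_j\in Q_j$. Then $x_j=-\sum_{i\neq j}x_i$ is fixed by
$G_j$. By Lemma~\ref{basic}, $x_j=g_jv_j-v_j$ with $g_j\in G_j$ and $v_j\in Q_j$.
The element $g=g_1\cdots g_r$ fixes $v=\sum_jv_j$. A reflection $s\in G_j$ has
$l_s(v)=l_s(v_j)$, so every reflection fixing $v$ fixes all the $v_j$. By the
Steinberg property $g$ fixes them too. Hence all the $x_j$ are zero.
\end{proof}

\section{The exterior algebra of invariant forms}

We can now say when Solomon's theorem holds. The group is not assumed to be
generated by reflections.

\begin{thm}\label{main}
For a finite group $G\leq\Gl(V)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Om^G=S^G\otimes\Lambda(\om_1,\ldots,\om_n)$ for some invariant
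$1$-forms $\om_i$.
\item[(b)] $G$ has no transvections, and $(\Om^1)^G$ is free over $S^G$.
\item[(c)] $G$ has no transvections and has polynomial invariants.
\item[(d)] $G$ has no transvections and has the Steinberg property.
\item[(e)] $G$ is one of the groups in Theorem~\ref{structure}{\rm(c)}.
\end{itemize}
\end{thm}
\begin{proof}
The last three conditions are equivalent by Theorem~\ref{structure}, and (c)
implies (a) by Proposition~\ref{known}(4). Assume (a). Then $(\Om^1)^G$ is free,
and $\Delta_G\,\vol$ generates $(\Om^n)^G$ by Lemma~\ref{saito}. By
Lemma~\ref{local}, it generates the $G_H$-invariant $n$-forms at a general point of
$H\in\A$. These include $l_H^{e_H-1}\vol$. So $b_H=0$, and (b) holds.

We prove that (b) implies (c) by induction on $|G|$. Let $W$ be the normal
subgroup generated by the reflections in $G$. By Lemma~\ref{local} and induction,
every proper parabolic subgroup of $G$ has polynomial invariants. In particular,
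\begin{equation}\label{proper}
G_v\leq W\qquad\text{for all }v\notin V^G .
\end{equation}
Let $\om_1,\ldots,\om_n$ be a homogeneous basis of $(\Om^1)^G$. These forms lie in
$\E(G)$ by \eqref{tame}. By Lemma~\ref{saito}, they generate $\E(G)$ in
codimension one. So they are an $S$-basis of $\E(G)=\E(W)$.

We first show that $W$ has polynomial invariants. If $\codim V^G\leq2$, every
proper parabolic subgroup of $W$ has rank at most one. So $W$ has the Steinberg
property, and Theorem~\ref{structure} applies. If $\codim V^G\geq3$, then by
\eqref{proper} every parabolic subgroup of rank two in $W$ is a proper parabolic
subgroup of $G$, and Theorem~\ref{criterion} applies. It remains to prove that
$G=W$.

Suppose $g\in G/W$ has prime order different from $p$. It acts diagonalizably and
nontrivially on $S^W$. Choose a homogeneous eigenvector $f$ of least degree with
eigenvalue different from $1$. In $df=\sum_ia_i\om_i$, the coefficients lie in
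$S^W$ and have smaller degree than $f$. So $g$ fixes $df$, which forces $df=0$.
Then $p>0$ and $f$ is the $p$-th power of an element of $S^W$ of smaller degree.
So $g$ fixes $f$, a contradiction.

Thus if $G\neq W$, then $p>0$ and a Sylow $p$-subgroup $P$ of $G$ contains an
element $g\notin W$. By \eqref{proper}, $V^P=V^G$. Let $W_j$ be the components of
$W$ and $Q_j$ their root spaces; they are permuted by $G$. The sum of the $Q_j$ of
type (I) is $P$-stable and meets $V^W$ only in zero. It therefore has no nonzero
$P$-fixed vector, and so it is zero.

By \eqref{tame}, restriction of forms to $Q=\bigoplus_jQ_j$ maps $\E(G)$ onto a
direct sum $\bigoplus_j\E_j$ with $0\neq\E_j\subseteq S\otimes Q_j^*$. The element
$g$ permutes these summands as it permutes the $Q_j$. It also fixes a set of
generators, so it acts trivially on $\bigoplus_j\E_j/S_+\E_j$. Hence it preserves
each $Q_j$.

We claim that $g$ acts on $Q_j$ as an element of $W_j$. Being unipotent, $g$ fixes
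the line $U_j=Q_j^{W_j}$ pointwise. In type (II), conjugation by $g$ permutes the
transpositions, so it agrees on $W_j$ with conjugation by some $w\in W_j$. Then
$w^{-1}g$ preserves every root line. It is thus scalar on $Q_j$, and the scalar is
$1$ because $U_j$ is fixed. In types (III) and (IV), $g$ is a unipotent similitude
of $B$ on the space $Q_j/U_j$ of dimension at most two, so it acts trivially there.
If $\iota\in W_j$ acts by $-1$ on $Q_j/U_j$, then $g\iota g^{-1}\iota^{-1}\in W_j$
acts on $Q_j$ as $g^2$. Since $p$ is odd, the claim follows.

So some element of $gW$ fixes $Q$ pointwise. If $W\neq1$, then $Q\not\subseteq
V^G$, and this contradicts \eqref{proper}. If $W=1$, then $\E(G)=\Om^1$, so the
$\om_i$ are constant forms and $G=1$.
\end{proof}

\begin{cor}\label{arrangement}
A reflection group without transvections has polynomial invariants if and only if
$\E(G)$ is free and its parabolic subgroups of rank two are generated by
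reflections. In particular, a reflection subgroup of an orthogonal group satisfies
Solomon's theorem if and only if its reflection arrangement is free and its
parabolic subgroups of rank two are generated by reflections.
\end{cor}
\begin{proof}
A parabolic subgroup of rank two that is generated by reflections has the
Steinberg property. Now apply Theorems \ref{structure}, \ref{criterion}
and~\ref{main}.
\end{proof}

\begin{remark}
In the presence of transvections, freeness of $(\Om^1)^G$ does not even force $G$
to be a reflection group. Let $G$ consist of the maps
$$(z_1,u_1,z_2,u_2)\mapsto(z_1,\,u_1+az_1,\,z_2,\,u_2+bz_2),\qquad
a,b\in\F_{p^2},\ \ a-b\in\F_p .$$
Its reflections generate a subgroup $W$ of index $p$. The forms $dz_i$ and
$z_idu_i-u_idz_i$ are a basis of $(\Om^1)^W$ by Lemma~\ref{saito}. They are
$G$-invariant, so they are also a basis of $(\Om^1)^G$.
\end{remark}

\section{Irreducible Reflection Groups}

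We turn to irreducible groups that contain transvections. In this section, the
degree of a homogeneous form is the degree of its coefficients.

\subsection{Symplectic groups and small dimensions}

The forms in the next lemma appear for a parabolic subgroup of $\Sp_4(3)$
in~\cite[Example~3.15]{hanson2}.

\begin{lemma}\label{free}
The module $(\Om^1)^G$ is free if $G=\Sp_n(q)$, or if $n\leq3$ and $G$ has
polynomial invariants.
\end{lemma}
\begin{proof}
For $\Sp_n(q)$, the arrangement $\A$ consists of all hyperplanes defined over
$\F_q$, and $e_H=b_H=1$. The forms $\langle v^{(q^i)},dv\rangle$ with $0\leq i<n$
are invariant. Their product is a nonzero constant times the Moore determinant
$\prod_Hl_H$ times $\vol$, so Lemma~\ref{saito} applies.

Let $n\leq3$, and let $P$ be a Sylow $p$-subgroup ($P=1$ if $p=0$). The
$S^P$-module $(\Om^1)^P$ is reflexive, so it fails to be Cohen--Macaulay at only
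finitely many points. This set is stable under translation by $V^P\neq0$, so it is
empty. The relative transfer makes $(\Om^1)^G$ an $S^G$-direct summand of
$(\Om^1)^P$. It is therefore a maximal Cohen--Macaulay module over the polynomial
ring $S^G$, and hence free.
\end{proof}

\subsection{Unitary groups}

We use the parabolic subgroups that Broer considered for the direct summand
property~\cite{broer}.

\begin{lemma}\label{unitary4}
If $\SU_n(q)\leq G\leq\GU_n(q)$ and $n\geq4$, then $(\Om^1)^G$ is not free.
\end{lemma}
\begin{proof}
Let $P$ be the pointwise stabilizer of the orthogonal complement of a totally
isotropic plane. In suitable coordinates $w,u\in\F^2$ and $y\in\F^{n-4}$, it
consists of the maps $(w,u,y)\mapsto(w,u+Cw,y)$, where $C$ is a $2\times2$ matrix
over $\F_{q^2}$ with $C^{(q)}=-C^T$. It has $q^2+1$ reflecting hyperplanes, each
with $e_H=b_H=1$. By Lemma~\ref{local}, it suffices to show that $(\Om^1)^P$ is not
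free.

Let $\om=\sum_ia_i\,du_i+\sum_i\phi_i\,dw_i+\cdots$ be a homogeneous $P$-invariant
form of degree less than $q^2$. We claim that $a=(a_1,a_2)$ is a polynomial
multiple of $w^{(q)}$. Invariance means that $a$ is invariant and that
$$\phi_j(w,u+Cw,y)-\phi_j(w,u,y)=-a^TCe_j .$$
Fix a point with $w_1\neq0$ and $w_2/w_1\notin\F_{q^2}$. Then the function
$C\mapsto a^TCe_2$ on $P$ is a polynomial of degree less than $q^2$ in the
coordinates $\eta_1,\eta_2$ of $Cw$.

Identify the space of $\F_q$-linear maps $P\to\F$ with $\F^2\otimes\F^2$, so that
$x\otimes x'$ is the map $C\mapsto x^TCx'$. Then
$$\eta_i=e_i\otimes w,\qquad \eta_i^q=-w^{(q)}\otimes e_i,\qquad
\eta_i^{q^2}=e_i\otimes w^{(q^2)} .$$
So $\eta_1,\eta_2,\eta_2^q,\eta_2^{q^2}$ is a basis. Its first three members span
$Z=\F^2\otimes w+w^{(q)}\otimes\F^2$, which contains $\eta_1^q$. The $q$-th power
of a linear function is linear, so the monomials in this basis with all exponents
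below $q$ span the functions on $P$. There are $q^4=|P|$ of them, so they are
linearly independent.

Using $\eta_1^q\in Z$, we can rewrite any polynomial of degree less than $q^2$ in
$\eta_1,\eta_2$ as a combination of the $\eta_1^i\eta_2^j$ with $i<q$ and $j<q^2$.
These are the monomials above that do not involve $\eta_2^{q^2}$. Hence
$a\otimes e_2\in Z$, and $a$ is proportional to $w^{(q)}$ at the chosen point.
Such points are dense, so $a_1w_2^q=a_2w_1^q$. This proves the claim.

Any basis of $(\Om^1)^P$ has two members whose vectors $a$ are linearly
independent. If the basis is homogeneous, the claim shows that one of them has
degree at least $q^2$ and the other has degree at least $q$. But by
Lemma~\ref{saito}, the degrees of a basis add up to $q^2+1$.
\end{proof}

\begin{lemma}\label{unitary3}
If $\SU_3(q)\leq G<\GU_3(q)$, then $(\Om^1)^G$ is not free.
\end{lemma}
\begin{proof}
First let $G=\SU_3(q)$. The stabilizer $P$ of an isotropic vector has a single
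reflecting hyperplane, with $e_H=b_H=1$, so $\deg\Delta_P=1$. It fixes only a line
in $V^*$, so three independent invariant forms have total degree at least two. By
Lemmas \ref{saito} and~\ref{local}, $(\Om^1)^G$ is not free.

In general, let $e=|\det G|$, a proper divisor of $q+1$. Then
$\Delta_G=h^{e-1}\Delta_{\SU_3(q)}$, where $h$ is the product of the linear forms
of the nondegenerate hyperplanes over $\F_{q^2}$. These hyperplanes form one orbit
under $\GU_3(q)$. Suppose $(\Om^1)^G$ is free. Since $\GU_3(q)/G$ is cyclic of
order prime to $p$, there is a basis of relative invariants of $\GU_3(q)$.

Let $s\in\GU_3(q)$ be a reflection of order $q+1$ with hyperplane $x=0$. An
$s$-invariant 3-form is divisible by $x^q$, so $\Delta_G\,\vol$ is not
$s$-invariant. Hence some basis element $\om$ transforms under $s$ like $x^j$ with
$0<j\leq q$. Here $e$ divides $j$, because $s^{(q+1)/e}\in G$. So $\om$ is divisible
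by $x^{e-1}$, and therefore by $h^{e-1}$. Dividing it by $h^{e-1}$ yields three
$\SU_3(q)$-invariant forms with product $\Delta_{\SU_3(q)}\,\vol$. By
Lemma~\ref{saito}, this contradicts the first case.
\end{proof}

\subsection{The classification}

\begin{thm}\label{irreducible}
Let $G\leq\Gl(V)$ be an irreducible reflection group. Then $(\Om^1)^G$ is a free
$S^G$-module if and only if $G$ has polynomial invariants or is conjugate to
$\Sp_n(q)$ for some power $q$ of $p$.
\end{thm}
\begin{proof}
If $G$ has no transvections, this is Theorem~\ref{main}. If $n\leq2$, then $G$ has
polynomial invariants by Proposition~\ref{known}(3), and Lemma~\ref{free} applies.
Otherwise $G$ is one of the groups in Proposition~\ref{list}(1). Among these, the
groups with polynomial invariants are those containing $\Sl_n(q)$, together with
$\GU_3(q)$ (see~\cite{km}). Their invariant 1-forms are free by
\cite[Section~6.2]{hs} and by Lemma~\ref{free}, respectively. The symplectic groups
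are covered by Lemma~\ref{free}, and the remaining unitary groups by Lemmas
\ref{unitary4} and~\ref{unitary3}.
\end{proof}

\end{document}
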